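\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lto}{\longrightarrow}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\shom}{\mathcal{H}\hspace{-1pt}\mathit{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Extensions of twisted quiver sheaves:\\
a short proof of the Gothen--King sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Gothen and King places the $\Ext$ groups of two twisted
quiver sheaves on a ringed space in a long exact sequence with those of
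their constituent sheaves. We prove it, including the formula for the
maps, without the standard resolution. The proof rests on embedding an
injective quiver sheaf in one defined by a triangular $2\times 2$
matrix, and reading off the two components of a retraction. The
description of the $\Ext$ groups of quiver bundles by hypercohomology
follows in the same way.
\end{abstract}

\section{Introduction}

Let $Q$ be a finite \emph{quiver}, with vertex set $Q_0$ and arrow set
$Q_1$; an arrow $a$ runs from its tail $ta$ to its head $ha$. Fix a
ringed space $(X,\OO_X)$ and, for every arrow $a$, a locally free
$\OO_X$-module $M_a$ of any rank. A \emph{twisted $Q$-sheaf} is a
family of $\OO_X$-modules $V_i$, indexed by the vertices, together with
maps
\[
  \phi_a\colon M_a\otimes V_{ta}\lto V_{ha},
\]
indexed by the arrows. Such objects are the modules over a sheaf of
rings $B$, the twisted path algebra.

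For instance, one untwisted arrow joining two vertices accounts for
holomorphic triples \cite{BG}, and one loop twisted by the tangent
bundle of a curve accounts for Higgs bundles \cite{Hitchin}. The exact
sequences used in the deformation theory of such objects, as in Nitsure
\cite{Nitsure}, were unified by Gothen and King
\cite[Theorem~4.1]{GK}. Their long exact sequence compares
$\Ext_B^n(V,W)$ with $\Ext$ groups over $\OO_X$, one for each vertex
and one for each arrow.

The purpose of this note is to simplify the proof of that theorem. The
original argument builds a coresolution by induction on the length of
paths, combines it with injective resolutions at the vertices, and
takes the spectral sequence of the resulting double complex. The
simplest proof we know in the literature is that of Mozgovoy
\cite[\S\S2--4]{Mozgovoy}, which is set in Grothendieck categories. He
constructs left adjoints to the forgetful functors as sums over all
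paths, and uses them to write down the standard resolution of $V$. He
shows that this is exact by an argument on path length, and then that
the adjunctions pass to $\Ext$ groups.

Here these steps are replaced by a single splitting
(Lemma~\ref{lem:split}). We embed an injective $B$-module $I$ in a
module given by a triangular $2\times2$ matrix and choose a retraction.
One component of the retraction shows that each $I_i$ is injective over
$\OO_X$. The other solves the equations
\[
  f_{ha}\circ\phi_a-\psi_a\circ(1\otimes f_{ta})=g_a
  \qquad (a\in Q_1)
\]
for maps $f_i\colon V_i\to I_i$, where the $\psi_a$ are the structure
maps of $I$ and the $g_a$ are arbitrary. Consequently \emph{every}
injective resolution of $W$ yields a short exact sequence of complexes,
whose cohomology sequence is that of Gothen and King
(Theorem~\ref{thm:main}). No path of length greater than one enters the
argument. Besides the general formalism of $\Ext$, we use only the
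classical existence of enough injectives over any sheaf of rings, and
we recall its proof. The same lemma gives the hypercohomology formula
for quiver bundles (Theorem~\ref{thm:hyper}).

Several ingredients come from earlier work. Describing extensions of
representations by triangular matrices is classical; see Ringel
\cite{Ringel}, and Pan \cite[Proposition~2.5]{Pan} for a recent use. In
both settings all extensions split at each vertex. Prolonging the
structure maps to injective sheaves is a device from \cite[\S3]{GK}.
The two conclusions of Lemma~\ref{lem:split} also occur in \cite{GK}:
the first is Lemma~5.3 there, proved with the left adjoint, and the
second is Lemma~5.2, deduced \emph{from} the long exact sequence. Our
contribution is to obtain both directly from one retraction, so that
the deduction can be reversed. Modules for a single exact endofunctor,
which we use as notation, are studied on the level of derived
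$\infty$-categories by Mattis and Wei{\ss} \cite{MW}. For an approach
through the bimodule resolution of $B$, see Minets \cite[\S6]{Minets};
for quivers with relations, which we do not treat, see Bartocci, Bruzzo
and Rava \cite{BBR}.

\section{The path algebra}

This section only fixes notation. Put
\[
  B_0=\bigoplus_{i\in Q_0}\OO_X e_i,\qquad
  B_1=\bigoplus_{a\in Q_1}M_a,
\]
where the $e_i$ are orthogonal idempotents and $B_1$ is the
$B_0$-bimodule in which $M_a=e_{ha}M_ae_{ta}$. The \emph{twisted path
algebra} $B$ is the tensor algebra of $B_1$ over $B_0$. All modules are
sheaves of left modules.

Let $\cA$ be the category of $B_0$-modules, that is, of families
$E=(E_i)_{i\in Q_0}$ of $\OO_X$-modules. Let $T\colon\cA\to\cA$ be the
functor $B_1\otimes_{B_0}-$, so that
\[
  (TE)_i=\bigoplus_{ha=i}M_a\otimes E_{ta}.
\]
It is exact, because the $M_a$ are locally free. Injective resolutions
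in $\cA$ are formed vertex by vertex, and hence
\begin{equation}\label{eq:components}
\begin{aligned}
  \Ext^n_{\cA}(E,F)&=\bigoplus_{i\in Q_0}\Ext^n_{\OO_X}(E_i,F_i),\\
  \Ext^n_{\cA}(TE,F)&=\bigoplus_{a\in Q_1}
     \Ext^n_{\OO_X}(M_a\otimes E_{ta},F_{ha}).
\end{aligned}
\end{equation}

By the universal property of the tensor algebra, a $B$-module is an
object $V$ of $\cA$ with an \emph{arbitrary} morphism
$\phi=(\phi_a)\colon TV\to V$; in other words, it is a twisted
$Q$-sheaf. A sequence of $B$-modules is exact precisely when it is
exact in $\cA$. Since $B_0$ and $B_1$ generate $B$, for any $B$-modules
$(V,\phi)$ and $(W,\psi)$ the group $\Hom_B(V,W)$ is the kernel of
\begin{equation}\label{eq:partial}
  \partial\colon\Hom_{\cA}(V,W)\lto\Hom_{\cA}(TV,W),\qquad
  \partial f=f\circ\phi-\psi\circ Tf.
\end{equation}

\section{Injective quiver sheaves}

We need the following textbook fact for $R=B_0$ and $R=B$; see Godement
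\cite[II.7.1]{Godement}.

\begin{proposition}\label{prop:enough}
For any sheaf of rings $R$ on $X$, every $R$-module $F$ embeds in an
injective $R$-module.
\end{proposition}

\begin{proof}
Embed each stalk $F_x$ in an injective module $L(x)$ over the ring
$R_x$, and set $J(U)=\prod_{x\in U}L(x)$. Taking germs embeds $F$ in
$J$, and $\Hom_R(G,J)=\prod_{x}\Hom_{R_x}(G_x,L(x))$ is an exact
functor of $G$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:split}
Let $(I,\psi)$ be an injective $B$-module. Then $I$ is injective in
$\cA$ and, for every $B$-module $(V,\phi)$, the map
\[
  \partial\colon\Hom_{\cA}(V,I)\lto\Hom_{\cA}(TV,I)
\]
is surjective.
\end{lemma}

\begin{proof}
Let $g\colon TV\to I$ be any morphism in $\cA$, and choose a
monomorphism $j\colon I\to J$ into an injective object of $\cA$. As
$Tj$ is again a monomorphism, there is $\chi\colon TJ\to J$ with
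$\chi\circ Tj=j\circ\psi$. Make $J\oplus V$ a $B$-module by means of
\[
  \begin{pmatrix}\chi&-j\circ g\\0&\phi\end{pmatrix}
  \colon TJ\oplus TV\lto J\oplus V.
\]
By the choice of $\chi$, the monomorphism
$\binom{j}{0}\colon I\to J\oplus V$ is $B$-linear. It therefore has a
$B$-linear retraction $(r,f)\colon J\oplus V\to I$.

Now $r\circ j=1$, so in $\cA$ the object $I$ is a direct summand of $J$
and is injective. On the summand $TV$, the $B$-linearity of $(r,f)$
reads
\[
  -r\circ j\circ g+f\circ\phi=\psi\circ Tf,
\]
which says that $\partial f=g$.
\end{proof}

\begin{example}
Take $X$ to be a point with a field $\kk$, and $Q$ to be one untwisted
loop, so that $B=\kk[x]$. For $V=\kk[x]/(x-\lambda)$, the map
$\partial$ is multiplication by $\lambda-x$ on $I$. Here the second
assertion of the lemma is an instance of the divisibility of injective
modules.
\end{example}

\section{The long exact sequence}

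The maps in the theorem involve Yoneda products, so we first recall how
these look on cocycles (see \cite[Chapters III and XII]{MacLane}). Let
$F\to F^\bullet$ be any resolution in $\cA$, and put
$Z^n=\ker(F^n\to F^{n+1})$. A cocycle $u\colon E\to F^n$ factors
through $Z^n$. It defines a class $[u]\in\Ext^n_{\cA}(E,F)$, namely $u$
itself if $n=0$, and otherwise the pull-back along $u$ of
\[
  0\lto F\lto F^0\lto\cdots\lto F^{n-1}\lto Z^n\lto0.
\]
For an injective resolution this is the usual identification of
$H^n\Hom_{\cA}(E,F^\bullet)$ with the Yoneda group. Exact functors act
on Yoneda extensions term by term; we write $f\mapsto Tf$ for the
action of $T$, and $f\mapsto1\otimes f$ for that of $M_a\otimes-$. The
definition of $[u]$ gives
\begin{equation}\label{eq:yoneda}
  [u]\circ\alpha=[u\circ\alpha],\qquad
  T[u]=[Tu],\qquad
  \beta\circ[u]=[\beta^n\circ u].
\end{equation}
Here $\alpha\colon E'\to E$ is any morphism, $[Tu]$ is formed with the
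resolution $TF\to TF^\bullet$, and $\beta^\bullet$ is any map of
resolutions extending a morphism $\beta\colon F\to F'$.

\begin{theorem}[Gothen--King]\label{thm:main}
Any two $B$-modules $(V,\phi)$ and $(W,\psi)$ give rise to a long exact
sequence
\begin{multline*}
  \cdots\lto\Ext^n_B(V,W)\lto
  \bigoplus_{i\in Q_0}\Ext^n_{\OO_X}(V_i,W_i)\\
  \overset{\partial}{\lto}
  \bigoplus_{a\in Q_1}\Ext^n_{\OO_X}(M_a\otimes V_{ta},W_{ha})
  \lto\Ext^{n+1}_B(V,W)\lto\cdots
\end{multline*}
which begins with $0\to\Hom_B(V,W)$. In terms of Yoneda products,
\[
  \partial\bigl((f_i)_{i\in Q_0}\bigr)=
  \bigl(f_{ha}\circ\phi_a-\psi_a\circ(1\otimes f_{ta})\bigr)_{a\in Q_1}.
\]
\end{theorem}

\begin{proof}
Let $(W,\psi)\to(I^\bullet,\psi^\bullet)$ be any resolution by
injective $B$-modules. Its differential is $B$-linear, so composition
with it commutes with the maps \eqref{eq:partial}. By
Lemma~\ref{lem:split},
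\begin{equation}\label{eq:ses}
  0\to\Hom_B(V,I^\bullet)\to\Hom_{\cA}(V,I^\bullet)
  \overset{\partial}{\lto}\Hom_{\cA}(TV,I^\bullet)\to0
\end{equation}
is a short exact sequence of complexes, and $W\to I^\bullet$ is also an
injective resolution in $\cA$. The three complexes thus have cohomology
$\Ext^n_B(V,W)$, $\Ext^n_{\cA}(V,W)$ and $\Ext^n_{\cA}(TV,W)$. In view
of \eqref{eq:components}, the cohomology sequence of \eqref{eq:ses} has
the required terms. Finally, by \eqref{eq:yoneda}, the class $f=[u]$ of
a cocycle $u\colon V\to I^n$ is sent to
\[
  [u\circ\phi]-[\psi^n\circ Tu]=f\circ\phi-\psi\circ Tf,
\]
and the component of this class at the arrow $a$ is the one stated.
\end{proof}

\begin{remark}
Local freeness was used only to make $T$ exact, so it suffices that the
$M_a$ be flat. More generally, the proofs of Lemma~\ref{lem:split} and
Theorem~\ref{thm:main} apply to any exact endofunctor $T$ of an abelian
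category $\cA$, provided that $\cA$ and the category of pairs
$(V,\phi\colon TV\to V)$ both have enough injectives.
\end{remark}

\section{Hypercohomology}

We conclude by deriving the companion result \cite[Theorem~5.1]{GK}
from the sequence \eqref{eq:ses}. Applied over open subsets of $X$, the
formula \eqref{eq:partial} defines a complex of sheaves in degrees $0$
and $1$,
\[
  C^\bullet(V,W):\quad
  \bigoplus_{i\in Q_0}\shom_{\OO_X}(V_i,W_i)\lto
  \bigoplus_{a\in Q_1}\shom_{\OO_X}(M_a\otimes V_{ta},W_{ha}).
\]
As in \cite{GK}, we need both terms to be exact functors of $W$. To
ensure this we assume, in this section only, that ranks are finite.

\begin{theorem}[Gothen--King]\label{thm:hyper}
If all the $M_a$ and $V_i$ are locally free of finite rank, then for
every $B$-module $W$ and every $n$,
\[
  \Ext^n_B(V,W)\cong\HH^n\bigl(C^\bullet(V,W)\bigr).
\]
\end{theorem}

\begin{proof}
Let $W\to I^\bullet$ be a resolution by injective $B$-modules, with
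differential $d$. By Lemma~\ref{lem:split}, each $W_i\to I_i^\bullet$
is an injective resolution over $\OO_X$. If $L$ is locally free of
finite rank, then $\shom_{\OO_X}(L,-)$ is exact, and it preserves
injectives because its left adjoint $L\otimes-$ is exact. Hence
$C^k(V,I^\bullet)$ is an injective resolution of $C^k(V,W)$ for
$k=0,1$. The hypercohomology is therefore computed by the total complex
of global sections,
\[
  K^n=\Hom_{\cA}(V,I^n)\oplus\Hom_{\cA}(TV,I^{n-1}),
\]
with differential $(u,v)\mapsto(du,\partial u-dv)$.

Embed $\Hom_B(V,I^\bullet)$ in $K^\bullet$ by $u\mapsto(u,0)$. By
\eqref{eq:ses}, the map $(u,v)\mapsto(\partial u,v)$ identifies the
quotient with the complex having terms
$\Hom_{\cA}(TV,I^n)\oplus\Hom_{\cA}(TV,I^{n-1})$ and differential
$(w,v)\mapsto(dw,w-dv)$. A cocycle there has the form $(dv,v)$, and is
the coboundary of $(v,0)$. So the quotient is acyclic, and
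$H^n(K^\bullet)\cong\Ext^n_B(V,W)$.
\end{proof}

\end{document}
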